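\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ntt}[equation]{}

\newcommand{\cd}{\operatorname{cd}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Spin}{\operatorname{\mathrm{Spin}}}
\newcommand{\HSpin}{\operatorname{\mathrm{HSpin}}}
\newcommand{\SO}{\operatorname{\mathrm{SO}}}
\newcommand{\SL}{\operatorname{\mathrm{SL}}}
\newcommand{\PGL}{\operatorname{\mathrm{PGL}}}
\newcommand{\SB}{\mathop{\mathrm{SB}}}
\newcommand{\CH}{\mathop{\mathrm{CH}}\nolimits}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\pp}{\mathbb{P}}
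\newcommand{\hh}{\mathbb{H}}

\title[Canonical dimension of spin groups]
{Canonical dimension of spin and half-spin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karpenko conjectured that the canonical dimension of the split group $\Spin_n$ equals its canonical $2$-dimension, and he proved this for $n\le 16$ and for $n=2^a-1,\,2^a$. We prove the conjecture over an arbitrary field for all $n$ with $2^a-7\le n\le 2^a$, and we determine the canonical dimension of the half-spin groups $\HSpin_{2^a-4}$. Both results follow from a recursive upper bound which holds in every dimension. For the other values of $n$ the conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of canonical dimension}

The canonical dimension $\cd(G)$ of an algebraic group $G$ was introduced by Berhuy and Reichstein in \cite{BR05}. It measures the transcendence degree which one needs in order to split a $G$-torsor in a generic way.

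This invariant has a local version $\cd_p(G)\le\cd(G)$, in which field extensions of degree coprime to a prime $p$ are ignored. The local version is controlled by algebraic cycles. Karpenko and Merkurjev computed it for the split simple groups of classical type in \cite{KM06}, and Zainoulline treated the exceptional types in \cite{Za07}. For a split semisimple group $G$ it is the top degree of the Hopf algebra $\CH^*(G)\otimes\ff_p$, and for an individual torsor it is given by the $J$-invariant (see \cite{Vi05}, \cite{PSZ08}).

Much less is known about $\cd(G)$ itself. An upper bound requires rational points on certain varieties, whereas a computation in the Chow ring modulo $p$ produces only closed points of degree coprime to $p$. Karpenko determined $\cd(\SO_n)$ in \cite{Ka05}. In that case the maximal orthogonal Grassmannian of a generic quadratic form is incompressible, and there is no point to construct.

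For the spin groups this Grassmannian is compressible. Write $n=2m+1$ or $n=2m+2$, and let $2^l$ be the least power of $2$ exceeding $m$. By \cite{KM06} and \cite{Ka06} one has
\begin{equation}\label{known}
\frac{m(m+1)}2-(2^l-1)=\cd_2(\Spin_n)\le\cd(\Spin_n)\le\frac{m(m+1)}2-m.
\end{equation}
The two bounds agree if and only if $n$ or $n+1$ is a power of $2$. Karpenko's conjecture asserts that the lower bound is always the true value (see \cite{Ka08}, cf. \cite[Section~6]{Vi05}). In \cite{Ka08} he proved the inequality $\cd(\Spin_{2m+1})\le m+\cd(\Spin_{2m-1})$ and deduced the conjecture for $n\le 16$.

\subsection{Main results}

In the present article we obtain the following results over a base field of any characteristic.

$\bullet$ We show in Theorem~\ref{exact} that
$$\cd(\Spin_n)=\cd_2(\Spin_n)\qquad\text{whenever }2^a-7\le n\le 2^a,\quad a\ge 4.$$
For example, $\cd(\Spin_{25})=\cd(\Spin_{26})=63$ and $\cd(\Spin_{27})=\cd(\Spin_{28})=76$.

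$\bullet$ We show in Theorem~\ref{half} that $\cd(\HSpin_n)=\cd_2(\HSpin_n)$ for $n=2^a-4$. For example, $\cd(\HSpin_{28})=77$.

$\bullet$ We prove in Theorem~\ref{recursion} that the numbers $s(m)=\frac{m(m+1)}2-\cd(\Spin_{2m+2})$ satisfy
$$s(m)\ge 2^r\Big\lfloor\frac m{2^r}\Big\rfloor+s(r)\qquad\text{for all }1\le r\le m.$$

$\bullet$ We deduce in Corollary~\ref{improve} that the upper bound in~\eqref{known} is not attained if $m\not\equiv 3\pmod 4$, and that it exceeds $\cd(\Spin_n)$ by at least the $2$-adic valuation of $m$.

These results fall short of the full conjecture. The smallest case which they leave undecided is $n=17$, where we obtain $21\le\cd(\Spin_{17})\le 25$ (see Example~\ref{table} and Remark~\ref{limit}).

\subsection{Method}

The upper bound in~\eqref{known} has the following geometric meaning. If a quadratic form has trivial discriminant and trivial Clifford invariant, then the hyperplanes of the spinor embedding of its maximal orthogonal Grassmannian are defined over the base field. Over a splitting field this Grassmannian contains a linear space $\pp^m$, so its intersection with any $m$ hyperplanes has a rational point. The idea of cutting with $m$ divisors is due to Karpenko \cite{Ka06}. Devyatov extended it to other groups by means of multiplicity-free products of Schubert divisors (see \cite{De17}).

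We impose the spinor conditions on a smaller isotropic subspace instead, of dimension $m-r$. There a single spinor imposes $2^r$ conditions. We show in Lemma~\ref{reflection} that up to $m$ such conditions can still be met by linear algebra, with the help of one reflection. What is left of the quadratic form is a form of dimension $2r+2$ with trivial invariants, and this form can be compressed again. The two gains add up.

\section{Background on canonical dimension and spinors}

We fix a base field $F_0$ of arbitrary characteristic. All fields contain $F_0$, and all semisimple groups are split. For quadratic forms we follow \cite{EKM}. The polar form of a quadratic form $q$ is $b(x,y)=q(x+y)-q(x)-q(y)$, orthogonal complements are taken with respect to $b$, and a subspace is called totally isotropic if $q$ vanishes on it. We write $\hh$ for the hyperbolic plane.

\begin{dfn}\label{defcd}
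Let $G$ be a split semisimple group and let $E$ be a $G$-torsor over a field $F$. An extension $K/F$ is a {\it splitting field} of $E$ if $E(K)\ne\emptyset$. The {\it canonical dimension} $\cd(E)$ is the least integer $d$ such that every splitting field of $E$ contains a splitting field of $E$ of transcendence degree at most $d$ over $F$. The number $\cd(G)$ is the maximum of $\cd(E)$ over all fields $F$ and all $G$-torsors $E$ over $F$.
\end{dfn}

If $B$ is a Borel subgroup of $G$, then the splitting fields of $E$ are exactly the fields over which the smooth projective variety $E/B$ has a rational point. Hence Definition~\ref{defcd} agrees with the definition by places used in \cite{KM06} (see \cite[Section~4]{Me13}).

\begin{ntt}[Lower bounds]
Let $m\ge 3$ and let $2^l$ be the least power of $2$ exceeding $m$. By \cite[Section~8]{KM06} we have
\begin{equation}\label{lowspin}
\cd(\Spin_n)\ge\cd_2(\Spin_n)=\frac{m(m+1)}2-2^l+1
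\end{equation}
for $n=2m+1$ and for $n=2m+2$. If $m$ is odd and $2^\nu$ is the largest power of $2$ dividing $m+1$, then by the same reference
\begin{equation}\label{lowhalf}
\cd(\HSpin_{2m+2})\ge\cd_2(\HSpin_{2m+2})=\frac{m(m+1)}2-2^l+2^\nu.
\end{equation}
These two formulae are the only results on canonical dimension which we use without proof.
\end{ntt}

\begin{ntt}[Spinors]\label{spinors}
Let $m\ge 1$ and let $V_0$ be the hyperbolic space with standard basis $e_0,\ldots,e_m,f_0,\ldots,f_m$. The Clifford algebra of $V_0$ acts on the exterior algebra $S_0=S_0^+\oplus S_0^-$ of the span of $e_0,\ldots,e_m$. Here $e_i$ acts by exterior multiplication, $f_i$ acts by contraction, and $S_0^+$ and $S_0^-$ are the even and the odd parts (see \cite{Ch54}). The group $\Spin_{2m+2}$ acts on $V_0$ and on $S_0^\pm$, and the multiplication maps $V_0\otimes S_0^\pm\to S_0^\mp$ are equivariant.

Twisting by a $\Spin_{2m+2}$-torsor $E$ over $F$ we obtain a non-degenerate quadratic space $(V,q)$ of dimension $2m+2$ and a module $S=S^+\oplus S^-$ over its Clifford algebra $C(q)$, with $V\cdot S^\pm\subset S^\mp$. We call $q$ the quadratic form of $E$. The quadratic form of a $\Spin_{2m+1}$-torsor is by definition the form of the induced $\Spin_{2m+2}$-torsor.

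Let $W\subset V$ be a totally isotropic subspace with a basis $w_1,\ldots,w_k$. We set
$$\omega_W=w_1\cdots w_k\in C(q).$$
The vectors of $W$ anticommute and have square zero. Therefore $\omega_W$ is determined by $W$ up to a non-zero scalar, and
\begin{equation}\label{kills}
\omega_W\cdot w=0\qquad\text{for all }w\in W.
\end{equation}

For a vector $u\in V$ with $q(u)\ne 0$ we denote by $\tau_u$ the reflection $x\mapsto x-b(x,u)q(u)^{-1}u$. In the Clifford algebra one has
\begin{equation}\label{conj}
u^{-1}=q(u)^{-1}u\qquad\text{and}\qquad\tau_u(x)=-uxu^{-1}.
\end{equation}
\end{ntt}

\begin{lem}\label{rank}
If $W\subset V$ is totally isotropic of dimension $k\le m$, then
$$\dim(\omega_WS^+)=\dim(\omega_WS^-)=2^{m-k}.$$
\end{lem}
\begin{proof}
We may assume that $F$ is algebraically closed, so that $V=V_0$ and $S^\pm=S_0^\pm$. Since $k\le m$, the spin group is transitive on the totally isotropic subspaces of dimension $k$. Thus we may assume that $W$ is spanned by $e_0,\ldots,e_{k-1}$. Then $\omega_WS^+$ has the basis $e_0\wedge\cdots\wedge e_{k-1}\wedge e_I$, where $I$ runs over the subsets of even cardinality of the non-empty set $\{k,\ldots,m\}$. For $\omega_WS^-$ one takes the subsets of odd cardinality. There are $2^{m-k}$ subsets of each kind.
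\end{proof}

\begin{ntt}[Reduction of the structure group]\label{levi}
Let $P$ be a parabolic subgroup of a split semisimple group $G$, let $L$ be a split Levi subgroup of $P$, and let $L'$ be the commutator subgroup of $L$. The map $H^1(F,L)\to H^1(F,P)$ is bijective. The map $H^1(F,L')\to H^1(F,L)$ is surjective, because $L/L'$ is a split torus. Consequently, if $E$ is a $G$-torsor over $F$ and $E/P$ has a rational point, then $E$ is induced from an $L'$-torsor.
\end{ntt}

The next two lemmas are well known.

\begin{lem}\label{torsors}
Let $E$ be a torsor over $F$ under $\Spin_{2m+1}$ or $\Spin_{2m+2}$, where $m\ge 1$, and let $q$ be its quadratic form.

{\rm (1)} An extension $K/F$ splits $E$ if and only if $q_K$ is hyperbolic.

{\rm (2)} Assume that the group is $\Spin_{2m+2}$ and that the Witt index of $q$ is at least $m-r$ for some $1\le r\le m-1$. Then there is a $\Spin_{2r+2}$-torsor over $F$ which has the same splitting fields as $E$.
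\end{lem}
\begin{proof}
(1) If $E_K$ is trivial, then $q_K$ is hyperbolic. Conversely, assume that $q_K$ is hyperbolic. Then $V_K$ contains a totally isotropic subspace of dimension $m+1$, and every hyperplane of $V_K$ contains one of dimension $m$. So in both cases $E/P$ has a $K$-point, where $P$ is the stabilizer of a maximal totally isotropic subspace in the vector representation. By Section~\ref{levi} the torsor $E_K$ is induced from a torsor under $\SL_m$ or $\SL_{m+1}$. Hence it is trivial.

(2) By Section~\ref{levi} the torsor $E$ is induced from $\SL_{m-r}\times\Spin_{2r+2}$, and therefore from a $\Spin_{2r+2}$-torsor $E'$. If $q'$ is the quadratic form of $E'$, then $q\simeq q'\perp(m-r)\hh$. It remains to apply Witt cancellation and~(1).
\end{proof}

In particular, part~(1) gives
\begin{equation}\label{oddeven}
\cd(\Spin_{2m+1})\le\cd(\Spin_{2m+2}).
\end{equation}

\begin{lem}[Lang--Nishimura]\label{special}
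Let $\af$ be an affine space over a field $K$ and let $Z\to\af$ be a proper morphism whose generic fiber has a $K(\af)$-point. Then the map $Z(K')\to\af(K')$ is surjective for every field extension $K'/K$.
\end{lem}
\begin{proof}
The assumption is preserved under extension of scalars, so we may take $K'=K$. Let $c\in\af(K)$ and choose affine coordinates centered at $c$. The corresponding lexicographic valuation ring of $K(\af)$ dominates the local ring of $c$ and has residue field $K$. The claim now follows from the valuative criterion of properness.
\end{proof}

\section{Isotropic subspaces annihilating spinors}

In this section $E$ is a $\Spin_{2m+2}$-torsor over a field $F$, and $V$, $q$ and $S^\pm$ are as in Section~\ref{spinors}. We fix integers $r$ and $j$ such that
\begin{equation}\label{range}
1\le r\le m-1\qquad\text{and}\qquad 0\le j\,2^r\le m,
\end{equation}
and we put $k=m-r$.

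\begin{dfn}\label{adapted}
Let $K/F$ be a field extension, let $v_0,\ldots,v_r\in V_K$ and let $\sigma_1,\ldots,\sigma_j\in S^+_K$. A totally isotropic subspace $W\subset V_K$ of dimension $k$ is {\it adapted} to these vectors and spinors, if $W$ is orthogonal to $v_0,\ldots,v_r$ and
$$\omega_W\sigma_1=\ldots=\omega_W\sigma_j=0.$$
\end{dfn}

The following lemma is the main step of the article.

\begin{lem}\label{reflection}
Assume that $q_K$ is hyperbolic and that the form $q(x_0v_0+\ldots+x_rv_r)$ in the variables $x_0,\ldots,x_r$ is anisotropic over $K$. Then for all $\sigma_1,\ldots,\sigma_j\in S^+_K$ there is an adapted subspace $W\subset V_K$.
\end{lem}
\begin{proof}
The vectors $v_i$ span an anisotropic subspace $U$ of dimension $r+1$. Its orthogonal complement $U^\perp$ has dimension $2m+1-r$. A totally isotropic subspace of dimension $m+1$ meets $U^\perp$ in dimension at least $(m+1)-(r+1)=k$. Hence we can choose a totally isotropic subspace $A\subset U^\perp$ of dimension $k$.

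By~\eqref{kills} there is a well-defined linear map
$$U^\perp/A\to(\omega_AS^-_K)^{\oplus j},\qquad u\mapsto(\omega_Au\sigma_1,\ldots,\omega_Au\sigma_j).$$
Its source has dimension $(2m+1-r)-(m-r)=m+1$. By Lemma~\ref{rank} its target has dimension $j\,2^r\le m$. Thus there is a vector $u\in U^\perp\setminus A$ such that
\begin{equation}\label{kernel}
\omega_Au\sigma_i=0\qquad\text{for all }i.
\end{equation}
Every vector of the coset $u+A$ has the same property.

We claim that $q$ does not vanish identically on $u+A$. Assume the contrary. Then $q(u)=0$ and $b(u,x)=q(u+x)-q(u)-q(x)=0$ for all $x\in A$. So $A'=A+Ku$ is a totally isotropic subspace of $U^\perp$ of dimension $m+1-r$. Since $q_K$ is hyperbolic, $A'$ lies in a totally isotropic subspace $\Lambda$ of dimension $m+1$. Both $U$ and $\Lambda$ are contained in $(A')^\perp$, and
$$\dim U+\dim\Lambda=m+r+2>m+r+1=\dim(A')^\perp.$$
Therefore $U\cap\Lambda\ne 0$, which contradicts the anisotropy of $U$.

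So we may assume that $q(u)\ne 0$. Set $W=\tau_u(A)$. This subspace is totally isotropic of dimension $k$, and it is contained in $A+Ku\subset U^\perp$. By~\eqref{conj} the element $\omega_W$ is a scalar multiple of $u\,\omega_Au$. Hence $\omega_W\sigma_i=0$ for all $i$ by~\eqref{kernel}.
\end{proof}

Next we remove the anisotropy assumption. Denote by $X_k$ the variety of totally isotropic subspaces of $V$ of dimension $k$. Since $k\le m$, it is smooth, projective and geometrically irreducible, and
\begin{equation}\label{dimX}
\dim X_k=k(2m+2-k)-\frac{k(k+1)}2.
\end{equation}
Let $\af$ be the affine space over $F$ associated with $V^{\oplus(r+1)}\oplus(S^+)^{\oplus j}$, and let
$$\mathcal Y\subset X_k\times\af$$
be the closed subscheme defined by the conditions of Definition~\ref{adapted}. The projection $\mathcal Y\to\af$ is proper.

\begin{prop}\label{points}
If $q_K$ is hyperbolic, then the map $\mathcal Y(K)\to\af(K)$ is surjective.
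\end{prop}
\begin{proof}
Consider the closed subscheme $Z\subset\pp^r\times\af_K$ given by the equation
$$q(x_0v_0+\ldots+x_rv_r)=0.$$
Choose a standard hyperbolic basis $e_0,\ldots,e_m,f_0,\ldots,f_m$ of $V_K$, and put $K'=K(t_0,\ldots,t_r)$ with independent variables $t_i$. Take a $K'$-point of $\af$ with $v_i=e_i+t_if_i$ for $0\le i\le r$. The fiber of $Z$ over this point is given by
$$t_0x_0^2+\ldots+t_rx_r^2=0.$$
It has no $K'$-point. Indeed, if the $x_i$ are polynomials, then the exponent vectors of the monomials of $t_ix_i^2$ are congruent modulo $2$ to the $i$-th unit vector, so different summands cannot cancel.

By Lemma~\ref{special} the generic fiber of $Z\to\af_K$ has no rational point. This means that the generic point of $\af_K$ satisfies the assumption of Lemma~\ref{reflection} over the field $K(\af)$. Hence the generic fiber of $\mathcal Y_K\to\af_K$ has a rational point. A second application of Lemma~\ref{special} finishes the proof.
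\end{proof}

\begin{thm}\label{partial}
Assume that $F$ is infinite and that $r$ and $j$ satisfy~\eqref{range}. Then there is a closed $F$-subscheme $Y\subset X_{m-r}$ with
$$\dim Y\le\frac{m(m+1)}2-\frac{r(r+1)}2-j\,2^r$$
such that $Y(K)\ne\emptyset$ for every splitting field $K$ of $E$.
\end{thm}
\begin{proof}
For a fixed subspace $W$ the conditions of Definition~\ref{adapted} are linear. They impose $k$ independent conditions on each vector $v_i$ and, by Lemma~\ref{rank}, exactly $2^r$ independent conditions on each spinor $\sigma_i$. Hence $\mathcal Y$ is a vector subbundle of $X_k\times\af$ of corank $k(r+1)+j\,2^r$.

Using~\eqref{dimX} and the equality $2m+2-k-(r+1)=m+1$ we get
\begin{align*}
\dim\mathcal Y-\dim\af&=k(m+1)-\frac{k(k+1)}2-j\,2^r\\
&=\big(m+(m-1)+\ldots+(r+1)\big)-j\,2^r\\
&=\frac{m(m+1)}2-\frac{r(r+1)}2-j\,2^r.
\end{align*}
Over some non-empty open subset of $\af$ the dimension of the fibers of $\mathcal Y\to\af$ does not exceed this number. Since $F$ is infinite, this open subset has an $F$-point $c$. Let $Y$ be the fiber over $c$. If $K$ splits $E$, then $q_K$ is hyperbolic, and $Y(K)\ne\emptyset$ by Proposition~\ref{points}.
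\end{proof}

\section{Applications to spin groups}

For $m\ge 1$ we set
$$s(m)=\frac{m(m+1)}2-\cd(\Spin_{2m+2}).$$
All torsors over fields under $\Spin_4=\SL_2\times\SL_2$ and $\Spin_6=\SL_4$ are trivial. Therefore
\begin{equation}\label{initial}
s(1)=1\qquad\text{and}\qquad s(2)=3.
\end{equation}

\begin{thm}\label{recursion}
For all $1\le r\le m$ one has
$$s(m)\ge 2^r\Big\lfloor\frac m{2^r}\Big\rfloor+s(r).$$
\end{thm}
\begin{proof}
For $r=m$ there is nothing to prove, since $m<2^m$. Assume that $r\le m-1$, and put
$$j=\Big\lfloor\frac m{2^r}\Big\rfloor,\qquad d=\frac{m(m+1)}2-\frac{r(r+1)}2-j\,2^r.$$
We have to show that $\cd(E)\le d+\cd(\Spin_{2r+2})$ for every $\Spin_{2m+2}$-torsor $E$ over every field $F$. If $F$ is finite, then $E$ is trivial by Lang's theorem. So we assume that $F$ is infinite.

Let $K$ be a splitting field of $E$. The scheme $Y$ of Theorem~\ref{partial} has a $K$-point. Let $K_1\subset K$ be the residue field of its image in $Y$. Then $\trdeg(K_1/F)\le d$, and the Witt index of $q_{K_1}$ is at least $m-r$.

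By Lemma~\ref{torsors}(2) there is a $\Spin_{2r+2}$-torsor $E'$ over $K_1$ with the same splitting fields as $E_{K_1}$. In particular, $K$ splits $E'$. Hence there is a field $K_0$ with $K_1\subset K_0\subset K$ which splits $E'$ and satisfies $\trdeg(K_0/K_1)\le\cd(\Spin_{2r+2})$. The field $K_0$ splits $E$, and
$$\trdeg(K_0/F)\le d+\cd(\Spin_{2r+2}),$$
as required.
\end{proof}

\begin{cor}\label{improve}
Let $m\ge 2$ and let $n=2m+1$ or $n=2m+2$. Then
\begin{equation}\label{four}
\cd(\Spin_n)\le\frac{m(m+1)}2-4\Big\lfloor\frac m4\Big\rfloor-3.
\end{equation}
If, moreover, $m$ is divisible by $2^r$ for some $r\ge 1$, then
$$\cd(\Spin_n)\le\frac{m(m-1)}2-s(r)\le\frac{m(m-1)}2-r.$$
\end{cor}
\begin{proof}
By~\eqref{oddeven} we may assume that $n=2m+2$. Inequality~\eqref{four} is Theorem~\ref{recursion} with $r=2$ combined with~\eqref{initial}. It implies that $s(i)\ge 4\lfloor i/4\rfloor+3\ge i$ for all $i\ge 2$, and $s(1)=1$. If $2^r$ divides $m$, then Theorem~\ref{recursion} gives $s(m)\ge m+s(r)\ge m+r$, which is the second claim.
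\end{proof}

\begin{thm}\label{exact}
Let $a\ge 4$, let $2^a-7\le n\le 2^a$, and put $m=\lfloor(n-1)/2\rfloor$. Then
$$\cd(\Spin_n)=\cd_2(\Spin_n)=\frac{m(m+1)}2-2^{a-1}+1.$$
\end{thm}
\begin{proof}
We have $2^{a-1}-4\le m\le 2^{a-1}-1$, so that $4\lfloor m/4\rfloor+3=2^{a-1}-1$. Since $a\ge 4$, we also have $m\ge 2^{a-2}$, so that $2^{a-1}$ is the least power of $2$ exceeding $m$. Thus the upper bound~\eqref{four} coincides with the lower bound~\eqref{lowspin}.
\end{proof}

For $a=4$ this recovers the values for $9\le n\le 16$ given in \cite{Ka08}.

\begin{example}\label{table}
The following table compares the bounds in the next dimensions. The last row uses Theorem~\ref{recursion} with $r=4$ and $s(4)=7$, and the other rows use~\eqref{four}.
$$
\begin{array}{c|c|c|c}
n&\cd_2(\Spin_n)&\text{upper bound in \eqref{known}}&\text{upper bound proved here}\\
\hline
17,\,18&21&28&25\\
19,\,20&30&36&34\\
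21,\,22&40&45&44\\
23,\,24&51&55&55\\
25,\,26&63&66&63\\
27,\,28&76&78&76\\
29,\,30&90&91&90\\
31,\,32&105&105&105\\
33,\,34&105&120&113
\end{array}
$$
\end{example}

\begin{rem}\label{limit}
Karpenko's conjecture says that $s(m)=2^l-1$, where $2^l$ is the least power of $2$ exceeding $m$. Suppose that $2^r\le m$. Then $2^r\lfloor m/2^r\rfloor\le 2^l-2^r$. Hence the bound of Theorem~\ref{recursion} can equal $2^l-1$ only if $s(r)\ge 2^r-1$. But for $r\ge 3$ formula~\eqref{lowspin} gives $s(r)\le 2r-1<2^r-1$. For $r\le 2$ the bound equals $2^l-1$ only if $m\ge 2^l-4$. Thus the remaining cases of the conjecture do not follow from Theorem~\ref{recursion} alone.
\end{rem}

\section{Applications to half-spin groups}

Let $m\ge 3$ be odd and let $2^\nu$ be the largest power of $2$ dividing $m+1$. The half-spin group $\HSpin_{2m+2}$ is the image of $\Spin_{2m+2}$ in the representation $S_0^+$.

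The following reduction to spin groups is due to Karpenko \cite{Ka08}. We include a proof for completeness.

\begin{lem}\label{reduction}
One has $\cd(\HSpin_{2m+2})\le m+2^\nu-1+\cd(\Spin_{2m})$.
\end{lem}
\begin{proof}
Let $E$ be an $\HSpin_{2m+2}$-torsor over $F$. The group acts on the projective space $\pp(V_0)$ and on the split quadric in it. Twisting by $E$ we obtain the Severi--Brauer variety $\SB(D)$ of a central simple algebra $D$ of degree $2m+2$, together with a twisted quadric $Q\subset\SB(D)$.

The exponent of $D$ divides $2$. Hence its index is a power of $2$ dividing $2m+2$, and so it divides $2^{\nu+1}$. The number $m+1+2^\nu$ is divisible by $2^{\nu+1}$ and does not exceed $2m+2$. Therefore $D$ has a right ideal of this reduced dimension, which defines a twisted linear subspace $\Pi\subset\SB(D)$ of dimension $m+2^\nu$. The linear subspaces on $Q$ have dimension at most $m$. Thus $\Pi\not\subset Q$, and
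$$\dim(Q\cap\Pi)=m+2^\nu-1.$$

Let $K$ be a splitting field of $E$. Then $Q_K\subset\pp^{2m+1}_K$ contains a linear subspace of dimension $m$. This subspace meets $\Pi_K$, because $m+(m+2^\nu)\ge 2m+1$. So $Q\cap\Pi$ has a $K$-point. Consequently, $Q$ has a rational point over a subfield $K_1\subset K$ with $\trdeg(K_1/F)\le m+2^\nu-1$.

The restriction of $S_0^+$ to $\Spin_{2m}$ is the sum of the two half-spin representations, and hence is faithful. By Section~\ref{levi}, applied to the stabilizer of an isotropic line, the torsor $E_{K_1}$ is therefore induced from a $\Spin_{2m}$-torsor $E'$. If $q'$ is the quadratic form of $E'$, then $Q_{K_1}$ is the quadric of $q'\perp\hh$. Since $Q_K$ contains a linear subspace of dimension $m$, the form $q'_K$ is hyperbolic, and $K$ splits $E'$ by Lemma~\ref{torsors}(1).

It follows that $K$ contains a splitting field $K_0$ of $E'$ with $\trdeg(K_0/K_1)\le\cd(\Spin_{2m})$. The field $K_0$ splits $E$ as well.
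\end{proof}

\begin{thm}\label{half}
Let $a\ge 4$, let $n=2^a-4$, and put $m=2^{a-1}-3$. Then
$$\cd(\HSpin_n)=\cd_2(\HSpin_n)=\frac{m(m+1)}2-2^{a-1}+2.$$
\end{thm}
\begin{proof}
Here $n=2m+2$, $\nu=1$, and $2^{a-1}$ is the least power of $2$ exceeding $m$. Since $2m=2^a-6$, Theorem~\ref{exact} gives
$$\cd(\Spin_{2m})=\frac{m(m-1)}2-2^{a-1}+1.$$
By Lemma~\ref{reduction} we obtain
$$\cd(\HSpin_n)\le m+1+\frac{m(m-1)}2-2^{a-1}+1=\frac{m(m+1)}2-2^{a-1}+2.$$
This is the lower bound~\eqref{lowhalf}.
\end{proof}

\begin{thebibliography}{PSZ08}

\bibitem[BR05]{BR05}
G.~Berhuy, Z.~Reichstein, {\it On the notion of canonical dimension for algebraic groups}, Adv. Math. {\bf 198} (2005), 128--171.

\bibitem[Ch54]{Ch54}
C.~Chevalley, {\it The algebraic theory of spinors}, Columbia University Press, New York, 1954.

\bibitem[De17]{De17}
R.~Devyatov, {\it Multiplicity-free products of Schubert divisors}, preprint, 2017.

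\bibitem[EKM]{EKM}
R.~Elman, N.~Karpenko, A.~Merkurjev, {\it The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. {\bf 56}, Providence, RI, 2008.

\bibitem[Ka05]{Ka05}
N.~Karpenko, {\it Canonical dimension of orthogonal groups}, Transform. Groups {\bf 10} (2005), 211--215.

\bibitem[Ka06]{Ka06}
N.~Karpenko, {\it A bound for canonical dimension of the (semi)spinor groups}, Duke Math. J. {\bf 133} (2006), 391--404.

\bibitem[Ka08]{Ka08}
N.~Karpenko, {\it Canonical dimension of (semi-)spinor groups of small ranks}, Pure Appl. Math. Q. {\bf 4} (2008), 1033--1039.

\bibitem[KM06]{KM06}
N.~Karpenko, A.~Merkurjev, {\it Canonical $p$-dimension of algebraic groups}, Adv. Math. {\bf 205} (2006), 410--433.

\bibitem[Me13]{Me13}
A.~Merkurjev, {\it Essential dimension: a survey}, Transform. Groups {\bf 18} (2013), 415--481.

\bibitem[PSZ08]{PSZ08}
V.~Petrov, N.~Semenov, K.~Zainoulline, {\it $J$-invariant of linear algebraic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 41} (2008), 1023--1053.

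\bibitem[Vi05]{Vi05}
A.~Vishik, {\it On the Chow groups of quadratic Grassmannians}, Doc. Math. {\bf 10} (2005), 111--130.

\bibitem[Za07]{Za07}
K.~Zainoulline, {\it Canonical $p$-dimensions of algebraic groups and degrees of basic polynomial invariants}, Bull. Lond. Math. Soc. {\bf 39} (2007), 301--304.

\end{thebibliography}

\end{document}
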